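\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Hol}{\mathcal{H}}

\begin{document}
\title{Distance between two Walsh Brownian motions and classification of the flows of the interface S.D.E.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Walsh's Brownian motion on a star graph with $N\ge3$ rays, driven on each ray by its own white noise. Hajri and Raimond constructed two stochastic flows solving this equation, a coalescing flow and a Wiener flow, and left open the classification of all solutions. We give this classification. Apart from the Wiener flow, the solutions are in one-to-one correspondence with the finite symmetric measures on $[0,1]$. The proof starts from the distance between two particles, observed when one of them is at the vertex. This is a self-similar jump process, and its Mellin transform yields an exponent $\kappa\in(0,1)$ which governs all the ways in which particles can separate.

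\textbf{MSC 2020}. Primary: 60H10, Secondary: 60J55 60J60 60G18.

\textbf{Key words}: Walsh Brownian motion; Stochastic flow of kernels; Local time; Mellin transform.
\end{abstract}

\section{Presentation of the problem}

Let $G$ be a star graph, made of a vertex $0$ and of $N$ open half-lines $E_1,\dots,E_N$, and fix weights $p_i>0$ with sum one. We write $d$ for the distance on $G$, $|x|=d(x,0)$ and $r_i(x)=|x|\ind_{E_i}(x)$. The point of $E_i\cup\{0\}$ at distance $r$ from the vertex is $e_i(r)$. Let $W$ be a standard Brownian motion in $\R^N$ on a filtered probability space. The interface S.D.E. of Hajri and Raimond \cite{HR} asks for a continuous adapted process $X$ which spends no time at $0$ and satisfies
\begin{equation}\label{E:isde}
r_i(X_t)=r_i(X_0)+\int_0^t\ind_{E_i}(X_s)\,\dd W^i_s+p_iL_t,\qquad 1\le i\le N.
\end{equation}
The local time $L$ is continuous, nondecreasing, starts from $0$ and grows only when $X=0$. Thus $X$ is a Walsh Brownian motion which follows $W^i$ while it is on $E_i$. Solutions exist, and $X_0$ determines the law of $(X,W)$ \cite{HR}. For $N=2$ this is a perturbed Tanaka equation and pathwise uniqueness holds \cite{Pr,LR3,HR}. For $N\ge3$, a theorem of Tsirelson \cite{Ts} rules out strong solutions.

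In the latter case the noise does not prescribe how several particles move together. The possible answers are described by the stochastic flows of kernels of Le Jan and Raimond \cite{LR}. Such a flow is a family $(K_{s,t})_{s\le t}$ of random Markov kernels on $G$ with the cocycle property, stationary independent increments and a Feller type continuity. Its law is determined by its $n$-point motions, the Feller processes with semigroups $\E[K_{0,t}^{\otimes n}]$. Let $\mathcal D$ be the set of continuous functions on $G$ which are $\mathcal C^2$ on each closed ray, with bounded first and second derivatives, and satisfy
\[
\partial f:=\sum_ip_i(f\circ e_i)'(0)=0 .
\]
Put $f''(0)=\sum_ip_i(f\circ e_i)''(0)$. As in \cite{HR}, we call $K$ a \emph{solution flow} if there are independent white noises $W^i$ such that, for all $f\in\mathcal D$, $x\in G$ and $s\le t$, almost surely,
\begin{equation}\label{E:flow}
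K_{s,t}f(x)=f(x)+\sum_i\int_s^tK_{s,u}(\ind_{E_i}f')(x)\,\dd W^i_u+\frac12\int_s^tK_{s,u}f''(x)\,\dd u .
\end{equation}

Hajri and Raimond proved that there is a unique law of solution flows made of mappings, and that this flow is coalescing. They also proved that there is a unique \emph{Wiener solution} $K^W$, that is, one which is a function of the noise. It is equal to $\E[K\mid W]$ for every solution flow $K$. For $N=2$ there is no other solution. For $N\ge3$ the two flows differ, and the classification of all solution flows is stated as an open problem in \cite[Section 2.1]{HR}. The two-point motion of $K^W$ was studied further in \cite{HA}. To our knowledge, no third solution has been described.

The analogous question is settled for Tanaka's equation \cite{LR2}, and for the Walsh motion driven by a single noise \cite{Ha}. In those equations, particles which leave the vertex together also return together, so mass can be divided excursion by excursion. This is not possible for \eqref{E:isde}, where particles on different rays move independently.

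We solve the problem for every $N\ge3$ and all weights. The method comes from Gloter and Martinez \cite{GM}, who considered two skew Brownian motions driven by the same noise. They look at the distance only when one of the processes is at the singular point. On this clock the distance is a self-similar Markov process with jumps, which can be analysed with the Mellin transform. Here we do the same at the vertex of $G$. The Mellin transform singles out an exponent $\kappa$, and shows that the distance has only one way to grow from zero. Since $\kappa<1$, such separations can be inserted at any finite rate without changing the equation. We then prove that a group of particles can only break into two parts at a time. The rates of these splits are the moments of a measure, which characterizes the flow.

Section \ref{S:main} contains the statements. Section \ref{S:distance} deals with the distance between particles. The $n$-point motions are built in Section \ref{S:construction}, and Section \ref{S:identification} shows that there are no others. The passage between flows and $n$-point motions is explained in the Appendix.

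\section{Main results}\label{S:main}

From now on $N\ge3$. For $b\in\mathbb C$ we set
\[
q_j(b)=(1-p_j)\cos\frac{\pi b}2+p_j\sin\frac{\pi b}2 .
\]
On $[0,1]$ the function $b\mapsto\sum_jp_j/(p_j+q_j(b))$ is strictly convex, because each denominator is positive and strictly concave. It equals $1$ at $b=0$, with a negative derivative, and $N/2$ at $b=1$. Hence there is a unique $\kappa\in(0,1)$ such that
\begin{equation}\label{E:kappa}
\sum_{j=1}^Np_jv_j=1,\qquad\text{where } v_j=\frac1{p_j+q_j(\kappa)} .
\end{equation}
For equal weights, $\kappa=\frac4\pi\arctan\frac1{N-1}$.

We define a function $H$ on $G^2$. If $x$ and $y$ are on the same closed ray, of index $j$, then $H(x,y)=v_jd(x,y)^\kappa$. If $x=e_i(\rho\cos a)$ and $y=e_j(\rho\sin a)$, with $i\ne j$ and $0\le a\le\pi/2$, then
\[
H(x,y)=\rho^\kappa\,\frac{v_i\sin(\kappa(\pi/2-a))+v_j\sin(\kappa a)}{\sin(\kappa\pi/2)} .
\]
A measure on $[0,1]$ is called symmetric if it is invariant under $q\mapsto1-q$.

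\begin{theo}\label{T:class}
To each finite symmetric measure $\nu$ on $[0,1]$ one can associate a solution flow $K^\nu$ in such a way that the following holds.

1) Every solution flow has the law of $K^W$ or the law of exactly one $K^\nu$, and these two cases exclude each other. The coalescing flow corresponds to $\nu=0$.

2) For $k,l\ge1$, the $(k+l)$-point motion of $K^\nu$, started with all particles at the vertex, satisfies
\begin{equation}\label{E:moments}
\lim_{\lambda\to\infty}\sqrt2\,\lambda^{3/2}\int_0^\infty e^{-\lambda t}\,\E\Big[\min_{a\le k<b}H(X^a_t,X^b_t)\Big]\dd t=\int_0^1q^{k-1}(1-q)^{l-1}\nu(\dd q).
\end{equation}
\end{theo}

\begin{rem}
The right hand side of \eqref{E:moments} plays the role of the rate, per unit of local time, at which $k+l$ particles sitting at the vertex split into two given groups of sizes $k$ and $l$. This way of encoding rates by a measure is due to Howitt and Warren \cite{HW}, for sticky Brownian motions on the line. Here the measure must be symmetric, because the two groups have no left and right.
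\end{rem}

The total mass of $\nu$ can be read on two particles. For two solutions $X,Y$ of \eqref{E:isde} driven by the same $W$, define their common local time by
\[
\ell_t=\int_0^t\ind_{\{X_s=Y_s\}}\dd L^X_s .
\]
The next result also shows that $\ell$ measures how far a flow is from the Wiener solution.

\begin{theo}\label{T:two}
1) For the two-point motion of $K^\nu$, the process $H(X,Y)-\nu([0,1])\,\ell$ is a martingale. For that of $K^W$, we have $\ell\equiv0$.

2) Let $K$ be a solution flow, start its two-point motion from $(x,x)$, and put $I_{i,r}=\{y: r_i(y)>r\}$. Then
\begin{equation}\label{E:L2}
\sum_i\frac1{p_i}\int_0^\infty\E\Big[\big(K_{0,t}(x,I_{i,r})-K^W_{0,t}(x,I_{i,r})\big)^2\Big]\dd r=(N-2)\,\E[\ell_t].
\end{equation}
For $K=K^\nu$ this quantity is at most $C(x,t)/\nu([0,1])$.
\end{theo}

\begin{rem}
By \eqref{E:moments}, dividing distances by $a$ and times by $a^2$ changes $\nu$ into $a^{1-\kappa}\nu$. The two flows found in \cite{HR} are therefore the only scale invariant solutions.
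\end{rem}

On a finite metric graph without loops, it is shown in \cite[Section 2.2]{HR} that the laws of solution flows correspond one-to-one to the families of laws of solution flows on the star graphs around the vertices. A vertex of degree at most two carries a single law. Theorem \ref{T:class} thus has the following consequence.

\begin{coro}
On a finite metric graph without loops, a law of solution flows is the same thing as the choice, at each vertex of degree at least three, of either a finite symmetric measure on $[0,1]$ or the Wiener solution.
\end{coro}

We end with some notation. A \emph{system} of size $n$ is a family $X=(X^1,\dots,X^n)$ of solutions of \eqref{E:isde} with the same $W$ and the same filtration. Their local times are $L^1,\dots,L^n$. We write $\bz=(0,\dots,0)$, and $T_0$ for the hitting time of $\bz$. For $x\in G^n$ we put $\|x\|=\max_k|x_k|$ and $D(x)=\max_{k,l}d(x_k,x_l)$. The letters $c,C$ stand for positive constants which may change from line to line.

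\section{The distance between particles}\label{S:distance}

We will often use the following observation: the distance between two particles of a system does not change while they are on a common ray $E_j$.

\subsection{Homogeneous functions of two particles}

Fix $b\in\mathbb C$ with $\sin(\pi b/2)\neq0$, and $\alpha,\beta\in\mathbb C^N$. We define a function $\varphi$ off the diagonal of $G^2$. For $x=e_i(\rho\cos a)$ and $y=e_j(\rho\sin a)$, with $i\neq j$, put
\[
\varphi(x,y)=\rho^b\,\frac{\alpha_i\sin(b(\pi/2-a))+\beta_j\sin(ba)}{\sin(b\pi/2)} .
\]
If $x,y$ are on the closed ray of index $j$, put $\varphi=\alpha_jd(x,y)^b$ when $|x|>|y|$, and $\varphi=\beta_jd(x,y)^b$ when $|y|>|x|$. The two formulas agree when $x$ or $y$ is the vertex. The trigonometric expression is the usual one for Brownian motion in a wedge \cite{VW}.

\begin{lem}\label{L:ito}
Let $(X,Y)$ be a system. While $X\ne Y$, the process $\varphi(X,Y)$ is a semimartingale. Its martingale part is $\sum_i\int\sigma^i\dd W^i$, where $\sigma^i=0$ unless exactly one particle is on $E_i$. When $X\in E_j$ and $Y\notin\{X\}$, the contribution of $L^Y$ to its finite variation part is
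\[
\frac{b\,|X|^{b-1}}{\sin(b\pi/2)}\Big(\sum_{i\ne j}p_i\beta_i-q_j(b)\alpha_j\Big)\dd L^Y .
\]
The contribution of $L^X$ is symmetric, and there is no other term.
\end{lem}

\begin{proof}
On two different rays, $\varphi$ is a harmonic function of the planar Brownian motion $(|X|,|Y|)$. On a common ray, $\varphi(X,Y)$ is constant. Near a point $(x,0)$ with $x\in E_j$ we can write
\[
\varphi(X,Y)=\sum_i\varphi_i(|X|,r_i(Y))-(N-1)\alpha_j|X|^b
\]
with smooth functions $\varphi_i$, and apply It\^o's formula. The coefficient of $\dd L^Y$ is $\sum_ip_i\partial_2\varphi_i(|X|,0)$. This derivative equals $-b\alpha_j|X|^{b-1}$ for $i=j$, and $b|X|^{b-1}(\beta_i-\alpha_j\cos(b\pi/2))/\sin(b\pi/2)$ for $i\ne j$.
\end{proof}

\subsection{The distance as a self-similar jump process}

Let $(X,Y)$ be a system with $X_0\ne Y_0$, and let $S_0$ be the first time one particle is at the vertex. If one particle is at the vertex at time $S_m$, let $S_{m+1}$ be the next time the other one gets there. We denote by $U_m$ the distance at time $S_m$, and by $J_m$ the ray of the particle which is then away from the vertex. Since planar Brownian motion avoids points, $U_0>0$.

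\begin{prop}\label{P:mellin}
Almost surely $U_m>0$ for all $m$. On $\{J_m=j\}$, for $b\in\ii\R$,
\begin{equation}\label{E:mellin}
\E\Big[\Big(\frac{U_{m+1}}{U_m}\Big)^b\ind_{\{J_{m+1}=i\}}\,\Big|\,\mathcal F_{S_m}\Big]=\frac{p_i\ind_{\{i\ne j\}}}{q_j(b)} .
\end{equation}
In particular, for each $i\neq j$, the ratio $U_{m+1}/U_m$ has on $\{J_{m+1}=i\}$ a conditional density which is continuous and positive on $(0,\infty)$.
\end{prop}

\begin{proof}
Say $X_{S_m}\in E_j$. On $[S_m,S_{m+1}]$ only $L^Y$ grows. By Lemma \ref{L:ito}, $\varphi(X,Y)$ is a local martingale on this interval, as long as $X\ne Y$, if $\alpha_j=\sum_{i\ne j}p_i\beta_i/q_j(b)$. Take first $\beta\equiv1$ and $b<0$ close to $0$. Then $\varphi$ is positive and comparable to $d^b$, so the distance does not reach $0$. Take next $b\in\ii\R\setminus\{0\}$ and $\beta_k=\ind_{\{k=i\}}$. Then $\varphi$ is bounded, and optional stopping gives \eqref{E:mellin}.

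If $\tan\omega_j=p_j/(1-p_j)$, then $(1-p_j)/q_j(b)=\cos\omega_j/\cos(b\pi/2-\omega_j)$. This is the Mellin transform of the square root of a Beta variable of the second kind with parameters $\frac12-\frac{\omega_j}\pi$ and $\frac12+\frac{\omega_j}\pi$.
\end{proof}

\begin{rem}
This Beta law was obtained in \cite{HR} through a reflected Brownian motion. The point for us is that \eqref{E:kappa} can be written
\begin{equation}\label{E:eigen}
\sum_{i\ne j}p_iv_i=q_j(\kappa)v_j .
\end{equation}
In other words, the matrix in \eqref{E:mellin} has the eigenvalue $1$ at $b=\kappa$. This is Cram\'er's condition, which is known to govern the extensions of self-similar processes beyond zero \cite{Ri,Fi}. For skew Brownian motions see \cite{GM2}.
\end{rem}

On each interval $[S_m,S_{m+1}]$ one particle is a function of $W$, and the joint law of the other one and $W$ is unique. Moreover the $S_m$ can only accumulate at $T_0$. Hence the law of a system of size two is unique up to $T_0$. The stopped process is strong Markov and has Brownian scaling.

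\subsection{Two martingales}

The function $H$ is the case $b=\kappa$, $\alpha=\beta=v$ of $\varphi$. It is comparable to $d^\kappa$, and its derivatives are $O(d^{\kappa-1})$. Integrating along a geodesic, we get
\begin{equation}\label{E:holderH}
c\,d(x,y)^\kappa\le H(x,y)\le C\,d(x,y)^\kappa,\qquad |H(x,y)-H(x',y)|\le C\,d(x,x')^\kappa .
\end{equation}
The case $b=1$, $\alpha_i=\beta_i=1/p_i$ gives the weighted distance
\[
d_p(x,y)=\sum_i\frac{|r_i(x)-r_i(y)|}{p_i}.
\]
Distances of this kind, and the factor $N-2$ below, come from Tsirelson's argument; see \cite{Ts,EY,HA}.

\begin{lem}\label{L:mart}
Let $(X,Y)$ be a system.

1) $H(X,Y)$ is a submartingale whose compensator grows only when $X=Y=0$. Its martingale part has the form given in Lemma \ref{L:ito}.

2) We have $\ell=\int\ind_{\{X=Y\}}\dd L^Y$, and $d_p(X,Y)-(N-2)(L^X+L^Y-2\ell)$ is a martingale.
\end{lem}

\begin{proof}
1) By Lemma \ref{L:ito} and \eqref{E:eigen}, $H(X,Y)$ is a local martingale while it is positive. So $H(X,Y)\vee\varepsilon$ is a local submartingale. It is a true submartingale because $|X|$ and $|Y|$ are reflected Brownian motions, and we let $\varepsilon\to0$. If $X=Y\ne0$, the process stays at zero until the vertex is reached. Finally, the bracket of a continuous semimartingale does not charge its zero set.

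2) Consider the successive time intervals which begin when $d(X,Y)\ge\varepsilon$ and end at the next zero of $d(X,Y)$. By 1) and the upcrossing inequality, the mean number of these intervals before time $t$ is $O(\varepsilon^{-\kappa})$. Let $g$ be $d_p(X,Y)$ or $|X|-|Y|$. The sum of the increments of $g$ between the intervals is $O(\varepsilon^{1-\kappa})$ in $L^1$. As $\varepsilon\to0$ the intervals increase to $\{X\ne Y\}$, so that
\[
g_t-g_0=\int_0^t\ind_{\{X\ne Y\}}\dd g .
\]
For $g=|X|-|Y|$ this gives $\int\ind_{\{X=Y\}}(\dd L^X-\dd L^Y)=0$. For $g=d_p$ we use Lemma \ref{L:ito}, where the integrands are bounded and both local times have the coefficient $N-2$.
\end{proof}

For $\theta\in[0,\infty)$ we say that the pair is \emph{$\theta$-sticky} if $H(X,Y)-\theta\ell$ is a martingale. Put
\[
\Gamma(x,y)=\frac{|x|+|y|}2-\frac{d_p(x,y)}{2(N-2)} .
\]
By Lemma \ref{L:mart}, $\Gamma(X,Y)-\ell$ is a martingale. So the pair is $\theta$-sticky if and only if $(H-\theta\Gamma)(X,Y)$ is a martingale. In this form the condition is stable under convergence in law.

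For a system of size $n$, put $L^*=\sum_k\int\ind_{\{X\ne\bz\}}\dd L^k$. When a particle is at the vertex and $X\ne\bz$, another particle is away from it. Lemma \ref{L:mart} therefore shows that
\begin{equation}\label{E:Lstar}
\sum_{k<l}d_p(X^k,X^l)-(N-2)L^*\quad\text{is a submartingale.}
\end{equation}

\begin{lem}\label{L:est}
1) For a solution $X$ of \eqref{E:isde}, a stopping time $T$ and $\lambda>0$, put $m=|X_0|+\E\int_0^Te^{-\lambda t}\dd L_t$. Then
\[
\E[1-e^{-\lambda T}]\le\sqrt{2\lambda}\,m,\qquad\lambda\,\E\int_0^Te^{-\lambda t}|X_t|\,\dd t\le m,\qquad \E\int_0^\infty e^{-\lambda t}\dd L_t\le\frac1{\sqrt{2\lambda}} .
\]

2) Consider a system of size $n$, started at $x$, whose pairs are $\theta$-sticky up to $T_0$. Let $T$ be the first time at which $D(X)\ge R$ or $X=\bz$. There are $R_0,C$, depending only on $p,n,\theta$, such that for $R\le R_0$ the time $T$ is finite and
\begin{gather}
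\PP(T<T_0)\le C\Big(\frac{D(x)}R\Big)^\kappa,\qquad\E[L^*_T]\le C\,D(x)^\kappa R^{1-\kappa},\label{E:est1}\\
\E\int_0^{T_0}e^{-\lambda t}\dd L^*_t\le C\,D(x)^\kappa\big(R^{1-\kappa}+R^{-\kappa}\lambda^{-1/2}\big).\label{E:est2}
\end{gather}
For $n=2$ the hypothesis always holds with $\theta=0$, and $R_0=\infty$.
\end{lem}

\begin{proof}
1) Apply It\^o's formula to $e^{-\lambda t-\sqrt{2\lambda}|X_t|}$ and to $e^{-\lambda t}|X_t|$.

2) We may assume $D(x)<R$. Up to $T_0$, the compensator of $\sum_{k<l}H(X^k,X^l)$ grows at most as fast as $n\theta L^*$. By \eqref{E:Lstar},
\[
\sum_{k<l}\Big(H-\frac{n\theta}{N-2}\,d_p\Big)(X^k,X^l)
\]
is a supermartingale up to $T$. Choose $R_0$ so that $\frac{n\theta}{N-2}d_p\le H/2$ when $d\le R_0$. Then $\E[D(X_{t\wedge T})^\kappa]\le CD(x)^\kappa$, which gives the first bound. By \eqref{E:Lstar} again,
\[
\E[L^*_{t\wedge T}]\le C\,\E[D(X_{t\wedge T})]\le CR^{1-\kappa}D(x)^\kappa .
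\]
Since $L^1_\infty=\infty$, the time $T$ is finite. For \eqref{E:est2}, cut the integral at $T$ and use 1) after $T$.
\end{proof}

\subsection{Loss of memory at small distances}

Let $\Sigma_R$ be the set of pairs at distance $R$ which are not on a common ray $E_j$. Start a pair from $(x,y)$ with $0<d(x,y)<R$, and let $\tau_R$ be the first time its distance is $0$ or $R$. At that time the pair is at $(0,0)$ or in $\Sigma_R$. For a bounded measurable function $\Phi$ on $\Sigma_R$, set
\[
k(x,y)=\frac{\E[(\Phi H)(X_{\tau_R},Y_{\tau_R})]}{H(x,y)},
\]
where $\Phi H=0$ at $(0,0)$.

\begin{prop}\label{P:memory}
The function $k$ has a limit as $d(x,y)\to0$.
\end{prop}

\begin{proof}
Take $\Phi$ real and put $k=\Phi$ on $\Sigma_R$. The process $H(X,Y)$ is a bounded martingale up to $\tau_R$. By the strong Markov property, for $r\le R$, each value of $k$ on $\{0<d<r\}$ is an average of its values on $\Sigma_r$. It is enough to find $A>2$ and $c>0$ such that
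\[
\operatorname{osc}_{\Sigma_{r/A}}k\le(1-c)\operatorname{osc}_{\Sigma_r}k .
\]
By scaling we take $r=A$.

Start from $z\in\Sigma_1$. Up to $S_0$ the two particles are independent Brownian motions, so the laws of $\log U_0$ are tight, uniformly in $z$. Let $S$ be that one of the times $S_2,S_3$ at which $Y=0$. Since $N\ge3$, the chain $(J_m)$ can go from any ray to $E_1$ in two steps, and also in three steps. By Proposition \ref{P:mellin}, the law of $(X_S,Y_S)$ dominates $c_0\mu$, where $\mu$ is the uniform law on $\{(e_1(u),0):1\le u\le2\}$ and $c_0$ does not depend on $z$.

By \eqref{E:est1} we can choose $A$ so that $\PP(\tau_A\le S)\le c_0/4$. The law of $(X_S,Y_S)$ on $\{S<\tau_A\}$ then dominates a measure $\mu_z\le c_0\mu$ of mass at least $3c_0/4$. For $z,z'\in\Sigma_1$, the measure $\mu_z\wedge\mu_{z'}$ has mass at least $c_0/2$. Now
\[
k(z)=\frac{\E_z[(kH)(X_{S\wedge\tau_A},Y_{S\wedge\tau_A})]}{H(z)},
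\]
and $H/H(z)$ is bounded below on the support of $\mu$. So $k(z)$ and $k(z')$ are averages of $k$ for two probability measures having a common part of mass at least $c$. The claim follows.
\end{proof}

\section{Construction of the $n$-point motions}\label{S:construction}

An array $\theta(k,l)\ge0$, indexed by $k,l\ge1$ with $k+l\le n$, is \emph{consistent of order $n$} if it is symmetric and
\begin{equation}\label{E:consistent}
\theta(k,l)=\theta(k+1,l)+\theta(k,l+1)\qquad\text{for }k+l<n .
\end{equation}
A \emph{split} $\pi=\{A,B\}$ is a partition of $\{1,\dots,n\}$ into two nonempty blocks, and we put $\theta_\pi=\theta(|A|,|B|)$. By \eqref{E:consistent}, if $\pi'$ is a split of a subset, then $\theta_{\pi'}$ is the sum of the $\theta_\pi$ over the splits $\pi$ which induce $\pi'$. We denote by $(y,z)^\pi$ the point of $G^n$ with coordinates $y$ on the block containing $1$ and $z$ on the other block.

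Let $\Hol_n$ be the set of complex functions on $G^n$ such that $|f(x)-f(x')|\le C\sum_kd(x_k,x'_k)^\kappa$. For $\lambda>0$ and $\xi\in\R^N$ put
\[
M_t=e^{\ii\xi\cdot W_t-\lambda t},\qquad M_\infty=0,\qquad\lambda'=\lambda+|\xi|^2/2 .
\]
The parameter $\xi$ serves to keep track of the joint law with $W$.

By induction on $n$, we will define operators $\mathcal R^n=\mathcal R^n_{\lambda,\xi}$ from $\Hol_n$ to the continuous functions of growth $O(1+\|x\|^\kappa)$. They commute with permutations of the coordinates. A system is called a \emph{$\theta$-system} if its pairs are $\theta(1,1)$-sticky and if, for every subsystem $X^I$, of any size $m$, and all $\lambda$, $\xi$, $f\in\Hol_m$,
\begin{equation}\label{E:MP}
M_t\,\mathcal R^mf(X^I_t)+\int_0^tM_sf(X^I_s)\,\dd s\quad\text{is a martingale.}
\end{equation}

\begin{prop}\label{P:wellposed}
Let $\theta$ be consistent of order $n$. There is a $\theta$-system started from each $x\in G^n$. For any $\theta$-system, $(X,W)$ is strong Markov in its filtration, with a Feller transition function which depends only on $\theta$, and $\E_x\int_0^\infty M_tf(X_t)\dd t=\mathcal R^nf(x)$.
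\end{prop}

We begin with $n=1$. Let $u$ be continuous on $G$, of class $\mathcal C^2$ on each closed ray, with derivatives of polynomial growth, and suppose that
\begin{equation}\label{E:ode}
\tfrac12u''+\ii\xi_iu'-\lambda'u+f=0\quad\text{on each }E_i .
\end{equation}
For every solution of \eqref{E:isde}, It\^o's formula shows that
\begin{equation}\label{E:ito1}
M_tu(X_t)+\int_0^tM_sf(X_s)\,\dd s-\partial u\int_0^tM_s\,\dd L_s\quad\text{is a martingale.}
\end{equation}
We let $\mathcal R^1f$ be the solution of \eqref{E:ode} with $\partial u=0$; it is also given by \eqref{E:defR} below, with no splits. Every solution of \eqref{E:isde} then satisfies \eqref{E:MP}, and Steps 1 and 3 of Section \ref{S:proofP} apply. Step 1 also shows that a continuous adapted process satisfying \eqref{E:MP} with $m=1$ has, jointly with $W$, the transition function of \eqref{E:isde}. Such a process therefore solves \eqref{E:isde}.

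In the rest of the section $n\ge2$, and Proposition \ref{P:wellposed} is assumed for smaller sizes. Sections \ref{S:killed} and \ref{S:origin} only use the array up to order $n-1$.

\subsection{The motion before all particles meet at the vertex}\label{S:killed}

\begin{lem}\label{L:glue}
Let $n'\in\{n,n+1\}$ and $x\in G^{n'}$. Let $\sigma$ be the first time at which $n$ particles are at the vertex. There is a system, started at $x$ and defined up to $\sigma$, whose subsystems of size $n-1$ are $\theta$-systems up to $\sigma$. Its law, jointly with $W$, is unique, and it is strong Markov.
\end{lem}

\begin{proof}
We proceed by stages. At the start of a stage, unless $\sigma$ has been reached, select the $n-1$ particles closest to the vertex. The others are on open rays. Run the selected particles as a $\theta$-system, let the others follow $W$, and end the stage when one of the latter reaches the vertex.

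Each $|X^k|$ is a reflected Brownian motion, so the paths have limits at finite times. Each stage contains a journey to the vertex whose length is at least the $n$-th smallest of the initial distances to the vertex. If infinitely many stages fit in a finite time, this distance tends to zero, and the stages accumulate at $\sigma$.

Let $I$ be any set of $n-1$ particles. During a stage, its selected members form a $\theta$-system and its other members follow $W$. The same description applies to a true $\theta$-system indexed by $I$, until one of those other members reaches the vertex. By the induction hypothesis, this description determines the conditional law given the past, at any time of the stage. So the martingale conditions for $I$ hold during each stage, and hence up to $\sigma$.

Conversely, any system with the stated property can be cut into the same stages. Its law in each stage is prescribed, because a $\theta$-system given up to a stopping time can be prolonged into a $\theta$-system. This proves uniqueness, and the strong Markov property follows in the usual way \cite[Chapter 4]{EK}.
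\end{proof}

For $n'=n$ we have $\sigma=T_0$. Using this law, define for $f\in\Hol_n$
\[
w(x)=w_f(x)=\E_x\int_0^{T_0}M_tf(X_t)\,\dd t,\qquad\psi(x)=\E_x[M_{T_0}]=1-\lambda'w_1(x),
\]
where $w_1$ corresponds to $f\equiv1$. Suppose that the subsystems of size $n-1$ of some system are $\theta$-systems up to a stopping time $S\le T_0$. By Lemma \ref{L:glue} and prolongation, the processes
\begin{equation}\label{E:killedmart}
M_tw(X_t)+\int_0^tM_sf(X_s)\,\dd s\quad\text{and}\quad M_t\psi(X_t)
\end{equation}
are then martingales up to $S$.

For a function $u$ on $G^n$ we write $\bar u(y)=u(y,\dots,y)$ and $\partial u=\partial\bar u$. Particles which start together stay together until $T_0$. Hence $\bar w$ is $\mathcal C^2$ on each closed ray and solves \eqref{E:ode} with $\bar f$ in place of $f$.

\subsection{Behaviour of the resolvent at the origin}\label{S:origin}

\begin{prop}\label{P:origin}
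The function $w$ belongs to $\Hol_n$. For each split $\pi$, the limit
\[
c_\pi(w)=\lim\frac{w((y,z)^\pi)-w(\bz)}{H(y,z)}
\]
exists as $\delta\to0$ with $(y,z)\in\Sigma_\delta$.
\end{prop}

\begin{proof}
{\bf Step 1: H\"older continuity.}
We have $w(\bz)=0$ and $|w(x)|\le C\|x\|^\kappa$. For $\|x\|\ge1$ this follows from the growth of $f$. For $\|x\|\le1$ it follows from Lemma \ref{L:est} 1) and \eqref{E:est2}, since $|f(x)|\le C(1+\sum_k|x_k|)$.

Let $x$ and $x'$ differ only in the coordinate $k$. Apply Lemma \ref{L:glue} to the $n+1$ points involved. This gives two systems $X,X'$ which share $n-1$ particles. Stop them at the minimum $S$ of $\sigma$ and of the meeting time of $X^k$ and $X'^k$. If $S<\infty$, then either $X_S=X'_S$ or one of these two points is $\bz$. In all cases
\[
|w(X_S)-w(X'_S)|\le C\,H(X^k_S,X'^k_S).
\]
Up to $S$, the process $H(X^k,X'^k)$ is a nonnegative martingale and dominates $c|f(X)-f(X')|$. Subtracting the martingales \eqref{E:killedmart} for $X$ and $X'$, we obtain $|w(x)-w(x')|\le CH(x_k,x'_k)$.

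{\bf Step 2: Reduction to two particles.}
Put $g(y,z)=w((y,z)^\pi)$. Start the system from $(y,z)^\pi$, with $(y,z)\in\Sigma_\delta$ and $\delta<R\le1$. Let $Y$ and $Z$ be particles taken in the two blocks, and let $\tau\le T_0$ be the time $\tau_R$ of this pair. Note that $|y|,|z|\le\delta$. By \eqref{E:est1} for two particles,
\[
\PP\big(d(Y_\tau,Z_\tau)=R\big)\le C(\delta/R)^\kappa,\qquad\epsilon:=\delta+\E[L^Y_\tau+L^Z_\tau]\le C\delta^\kappa R^{1-\kappa}.
\]
Let $V$ be the sum, over all particles, of the value of $H$ between the particle and the representative $Y$ or $Z$ of its block. We have $V_0=0$. By stickiness, $\E[V_{t\wedge\tau}]\le C\epsilon$ for all $t\le\infty$. Moreover,
\[
|w(X)-g(Y,Z)|\le CV,\qquad |f(X)|\le C(1+|Y|+|Z|+V).
\]
Stopping \eqref{E:killedmart} at $\tau$ and using Lemma \ref{L:est} 1), we find
\[
g(y,z)=\E[M_\tau\,g(Y_\tau,Z_\tau)]+O(\epsilon).
\]
Since $|M|\le1$,
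\[
\E|1-M_\tau|^2\le2\operatorname{Re}\E[1-M_\tau]=2\lambda'\operatorname{Re}\E\int_0^\tau M_t\,\dd t\le C\epsilon .
\]
The variable $g(Y_\tau,Z_\tau)$ is $O(R^\kappa)$, and it vanishes unless the distance is $R$. By the Cauchy--Schwarz inequality, removing $M_\tau$ costs at most $CR^\kappa((\delta/R)^\kappa\epsilon)^{1/2}\le C\delta^\kappa R^{1/2}$. Thus
\[
\frac{g(y,z)}{H(y,z)}=\frac{\E[g(Y_\tau,Z_\tau)]}{H(y,z)}+O\big(R^{1-\kappa}+R^{1/2}\big),
\]
uniformly in $\delta$. For fixed $R$, the first term converges as $\delta\to0$, by Proposition \ref{P:memory} with $\Phi=g/H$. Since $R$ is arbitrarily small, the Cauchy criterion gives the result.
\end{proof}

The functionals $c_\pi$ extend linearly to the functions $w+a\psi$, $a\in\mathbb C$, and they vanish on constants. For nonnegative numbers $(a_\pi)$ we consider the boundary condition
\begin{equation}\label{E:bc}
\partial u+\sum_\pi a_\pi c_\pi(u)=0 .
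\end{equation}
The next lemma shows how to recover its coefficients. For $\pi=\{A,B\}$ put $f_\pi(x)=\min_{a\in A,b\in B}H(x_a,x_b)$. This function is in $\Hol_n$ by \eqref{E:holderH}.

\begin{lem}\label{L:recover}
Take $\xi=0$ and $f=f_\pi$. Suppose that, for each $\lambda$, the function $u_\lambda=w+u_\lambda(\bz)\psi$ satisfies \eqref{E:bc}. Then $a_\pi=\lim_{\lambda\to\infty}\sqrt2\,\lambda^{3/2}u_\lambda(\bz)$.
\end{lem}

\begin{proof}
Start from $x=(y,z)^{\pi'}$, with $(y,z)\in\Sigma_\delta$, and define $Y,Z,V$ as above for the split $\pi'$. If $\pi'\ne\pi$, some $a\in A$ and $b\in B$ are in the same block of $\pi'$. By \eqref{E:holderH}, in both cases,
\[
\big|f_\pi(X)-\ind_{\{\pi=\pi'\}}H(Y,Z)\big|\le CV .
\]
Since $f_\pi(\bz)=0$, we have $\lambda w(x)=\int_0^\infty\lambda e^{-\lambda t}\E[f_\pi(X_{t\wedge T_0})]\dd t$. Stickiness and \eqref{E:est2} with $R=\lambda^{-1/2}$ give, for large $\lambda$,
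\[
\big|\lambda w(x)-\ind_{\{\pi=\pi'\}}H(y,z)\big|\le C\,\E\int_0^{T_0}e^{-\lambda t}\dd L^*_t\le C\delta^\kappa\lambda^{-(1-\kappa)/2},
\]
where $C$ does not depend on $\lambda$. Hence $\lambda c_{\pi'}(w)\to\ind_{\{\pi=\pi'\}}$. The same bound and Lemma \ref{L:est} 1) give $c_{\pi'}(1-\psi)=o(\sqrt\lambda)$. Finally $\partial w=0$ and $\partial(1-\psi)=\sqrt{2\lambda}$. So \eqref{E:bc} reads $u_\lambda(\bz)\sqrt{2\lambda}\,(1+o(1))=(a_\pi+o(1))/\lambda$.
\end{proof}

\subsection{Existence and uniqueness (proof of Proposition \ref{P:wellposed})}\label{S:proofP}

Put $c_\theta=\partial+\sum_\pi\theta_\pi c_\pi$. We have $|\psi|\le1$ and $|\bar\psi(y)|\le e^{-\sqrt{2\lambda}|y|}$, so that $\operatorname{Re}c_\theta(1-\psi)\ge\sqrt{2\lambda}$. We can therefore define
\begin{equation}\label{E:defR}
\mathcal R^nf=w+\frac{c_\theta(w)}{c_\theta(1-\psi)}\,\psi .
\end{equation}
This is the only function $w+a\psi$ which satisfies \eqref{E:bc} with $a_\pi=\theta_\pi$.

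{\bf Step 1: Uniqueness.}
For a $\theta$-system and a finite stopping time $S$, condition \eqref{E:MP} gives
\[
\E\Big[\int_0^\infty e^{\ii\xi\cdot(W_{S+t}-W_S)-\lambda t}f(X_{S+t})\,\dd t\,\Big|\,\mathcal F_S\Big]=\mathcal R^nf(X_S).
\]
The class $\Hol_n$ contains the bounded Lipschitz functions. Inverting the Laplace and Fourier transforms, we see that the conditional law of $(X_{S+t},W_{S+t}-W_S)$ is a prescribed function of $X_S$. This gives the strong Markov property and uniqueness.

{\bf Step 2: Existence.}
Fix $\varepsilon>0$ and put $H_\varepsilon=H(e_1(\varepsilon),0)=v_1\varepsilon^\kappa$. We build a process $X^\varepsilon$ by alternating two phases.
\begin{itemize}
\item Away from $\bz$, it follows the law of Lemma \ref{L:glue} until it hits $\bz$.
\item From $\bz$, all particles follow a single solution of \eqref{E:isde}, with local time $L$. For each split $\pi$, a clock rings at rate $(\theta_\pi/H_\varepsilon)\,\dd L$. At the first ring the particles are at $\bz$. They jump to $(e_1(\varepsilon),0)^\pi$, and the first phase starts again.
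\end{itemize}
Each $|X^{\varepsilon,k}|$ is the Skorokhod reflection of the sum of a Brownian motion and of a nondecreasing jump process. The increments of its local time are thus bounded by the oscillations of that Brownian motion. There are finitely many jumps in finite time, and their total size is $O(\varepsilon^{1-\kappa})$ in $L^2$. It follows that $(X^\varepsilon,W)$ is tight, with continuous limits and locally bounded second moments.

Let $I$ be a set of $m\le n$ particles and let $u=\mathcal R^mf$. In the first phase, the process in \eqref{E:MP} is a martingale, by Lemma \ref{L:glue} if $m<n$ and by \eqref{E:killedmart} if $m=n$. In the second phase, by \eqref{E:ito1}, its compensator is $\gamma_\varepsilon\int M\,\dd L$, where
\[
\gamma_\varepsilon=\partial u+\sum_\pi\theta_\pi\,\frac{u\big((e_1(\varepsilon),0)^\pi|_I\big)-u(\bz)}{H_\varepsilon}.
\]
If $I$ is contained in a block of $\pi$, the numerator is $O(\varepsilon)=o(H_\varepsilon)$. Otherwise the quotient tends to $c_{\pi'}(u)$, where $\pi'$ is the split induced on $I$. By consistency, $\gamma_\varepsilon\to c_\theta(u)=0$.

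The same computation applies to $H-\theta(1,1)\Gamma$, evaluated at a pair of particles. In the second phase its continuous drift is $-\theta(1,1)\,\dd L$, and the compensator of its jumps is $(\theta(1,1)+O(\varepsilon^{1-\kappa}))\,\dd L$.

All these test functions are continuous and grow at most linearly. So any limit point satisfies the martingale conditions in the filtration of $(X,W)$, in which $W$ is a Brownian motion. The case $m=1$ shows that each particle solves \eqref{E:isde}. The limit is a $\theta$-system.

{\bf Step 3: Feller property.}
If $x_j\to x$, the $\theta$-systems started from $x_j$ are tight, and their limit points are $\theta$-systems started from $x$. By uniqueness, the law is continuous in the starting point. The other conditions hold because each $|X^k|$ is a reflected Brownian motion. \qed

\section{Identification of an arbitrary solution flow}\label{S:identification}

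Let $K$ be a solution flow. By Lemma \ref{L:flows} in the Appendix, its $n$-point motions are systems, and they are Feller processes jointly with $W$.

\subsection{The two-point motion}

\begin{lem}\label{L:dichotomy}
For the two-point motion of $K$, exactly one of the following holds: either $\ell\equiv0$ from every starting point, or there is $\theta_0<\infty$ such that the pair is $\theta_0$-sticky from every starting point.
\end{lem}

\begin{proof}
Let $\mathcal Vg(z)=\E_z\int_0^\infty e^{-t}g(X_t,Y_t)\dd t$. For $g=H$ and $g=\Gamma$, the process $g(X,Y)$ is a martingale up to $T_0$, and $g(\bz)=0$. The strong Markov property gives
\[
\mathcal Vg(z)-g(z)=\E_z[e^{-T_0}]\,\mathcal Vg(\bz).
\]
Now $\mathcal V\Gamma(\bz)=\E_\bz\int e^{-t}\dd\ell_t$. If this number is zero, then $\ell\equiv0$. Otherwise put $\theta_0=\mathcal VH(\bz)/\mathcal V\Gamma(\bz)$. The function $g=H-\theta_0\Gamma$ satisfies $\mathcal Vg=g$, so $g(X,Y)$ is a martingale.

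If both alternatives held, $H(X,Y)$ would be a martingale. From $\bz$ we would get $X=Y$, and then $\ell=L^X\not\equiv0$.
\end{proof}

\subsection{Only splits in two can occur}

\begin{prop}\label{P:binary}
Let $n\ge2$. Assume that the two-point motion of $K$ is $\theta_0$-sticky, and that its $(n-1)$-point motion is a $\theta$-system. There are numbers $a_\pi\ge0$ such that, for all $\lambda$, $\xi$ and $f\in\Hol_n$, the function $u(x)=\E_x\int_0^\infty M_tf(X_t)\dd t$ of the $n$-point motion satisfies \eqref{E:bc}.
\end{prop}

\begin{proof}
By Lemma \ref{L:glue} and the strong Markov property, $u=w+u(\bz)\psi$. If $\theta_0=0$, particles which start together stay together forever. Then $\bar u=\mathcal R^1\bar f$, and $a_\pi=0$ works.

Assume $\theta_0>0$. Start from $\bz$, and let $T$ be the first time at which $D(X)=\delta$, where $\delta$ is small. We write $\ell^{kl}$ for the common local time of $X^k$ and $X^l$.

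{\bf Step 1: The local time at $T$.}
For stopping times $S\le T$, \eqref{E:Lstar} and stickiness give
\begin{equation}\label{E:cond}
\E[L^*_T-L^*_S\mid\mathcal F_S]\le C\delta,\qquad\E[\ell^{kl}_T-\ell^{kl}_S\mid\mathcal F_S]\le C\delta^\kappa .
\end{equation}
By Lemma \ref{L:mart}, the measures $\dd\ell^{kl}$ and $\dd L^1$ agree on $\{X=\bz\}$. Elsewhere both are dominated by $\dd L^*$. Hence $\E[L^1_T-L^1_S\mid\mathcal F_S]\le C\delta^\kappa$. It follows that $T<\infty$ and, by the energy inequality, that $\E[(L^1_T)^2]\le C\delta^{2\kappa}$. On the other hand,
\[
\theta_0\sum_{k<l}\E[\ell^{kl}_T]=\sum_{k<l}\E[H(X^k_T,X^l_T)]\ge c\delta^\kappa .
\]
Therefore $m_\delta:=\E[L^1_T]$ satisfies $c\delta^\kappa\le m_\delta\le C\delta^\kappa$. By Lemma \ref{L:est} 1), $T\to0$ in probability, and so $\sup_{t\le T}|1-M_t|\to0$ in $L^2$.

{\bf Step 2: At time $T$ there are two tight groups.}
Choose, by a fixed rule, two particles $a,b$ at distance $\delta$ at time $T$. Put
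\[
\rho_k=\min\big(d(X^k_T,X^a_T),\,d(X^k_T,X^b_T)\big).
\]
We claim that
\begin{equation}\label{E:three}
\E\sum_k\rho_k^\kappa\le C\delta .
\end{equation}
Take any three particles, and let $h=(h_1,h_2,h_3)$ be the values of $H$ on their three pairs. For each $i$, at most two of these pairs have exactly one member on $E_i$. By Lemma \ref{L:mart}, each $W^i$ thus drives at most two coordinates of $h$ at any given time. Consider
\[
F(h)=\min\big\{\sqrt{h_1h_2h_3},\ \mu h_1,\ \mu h_2,\ \mu h_3\big\},\qquad\mu=\delta^{\kappa/2}.
\]
This function is concave in any two of its variables when the third is fixed. Its partial derivatives lie in $[0,\mu]$. Let $F_\eta(h)$ be the average of $F(h+\eta s)$ for a smooth probability density of $s$ supported in $[1,2]^3$. Then $F_\eta$ is smooth, has the same two properties, and $\nabla F_\eta(0)=O(\eta^{1/2})$.

In It\^o's formula for $F_\eta(h)$, the second order term is nonpositive. The drift due to the common local times is at most $C\mu\,\dd L^*+C\eta^{1/2}\dd L^1$. Letting $\eta\to0$ and using \eqref{E:cond}, we get $\E[F(h_T)]\le C\mu\delta$.

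For the triple $(a,b,k)$ at time $T$, two distances are at least $\delta/2$ and the third is $\rho_k\le\delta$. Hence $F(h_T)\ge c\mu\rho_k^\kappa$ for this triple. Summing the previous bound over all triples gives \eqref{E:three}.

{\bf Step 3: The boundary condition.}
The diameter is locally constant while all particles are on a common ray $E_j$, so this is not the case at time $T$. Consequently $\|X_T\|\le\delta$ and $(X^a_T,X^b_T)\in\Sigma_\delta$. Let $\Pi$ be the split obtained by attaching each particle to the nearer of $a$ and $b$. By Proposition \ref{P:origin},
\[
u(X_T)-u(\bz)=c_\Pi(u)\,H(X^a_T,X^b_T)+O\Big(\sum_k\rho_k^\kappa\Big)+o(\delta^\kappa),
\]
where the last term is uniform. We also have $\bar u(X^1_T)-u(\bz)=O(\delta)$.

The process $M_tu(X_t)+\int_0^tM_sf(X_s)\dd s$ is a martingale. Subtract from it the martingale \eqref{E:ito1} written for $\bar u$ and $X^1$, and stop at $T$:
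\[
0=\E\big[M_T(u(X_T)-\bar u(X^1_T))\big]+\E\int_0^TM_t\big(f(X_t)-\bar f(X^1_t)\big)\dd t+\partial u\;\E\int_0^TM_t\,\dd L^1_t .
\]
The second term is $O(\delta^\kappa m_\delta)$, by Lemma \ref{L:est} 1). By Step 1, replacing $M$ by $1$ in the other two terms costs $o(\delta^\kappa)$. Dividing by $m_\delta$ and using \eqref{E:three}, we obtain
\[
\partial u+\sum_\pi a^\delta_\pi c_\pi(u)\xrightarrow{\delta\to0}0,\qquad a^\delta_\pi=\frac{\E[H(X^a_T,X^b_T);\,\Pi=\pi]}{m_\delta}.
\]
The numbers $a^\delta_\pi$ are bounded and do not depend on $\lambda,\xi,f$. Any limit point of them gives \eqref{E:bc}.
\end{proof}

\subsection{Proof of Theorems \ref{T:class} and \ref{T:two}}

By Hausdorff's moment theorem, the formula
\[
\theta(k,l)=\int_0^1q^{k-1}(1-q)^{l-1}\nu(\dd q)
\]
is a bijection between the finite symmetric measures on $[0,1]$ and the arrays which are consistent of every order.

{\bf Step 1: The flows $K^\nu$.}
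Given $\nu$, the $\theta$-systems form a consistent family of Feller systems, by Proposition \ref{P:wellposed}. By Lemma \ref{L:flows} they are the $n$-point motions of a solution flow, which we call $K^\nu$. Its pairs are sticky with parameter $\theta(1,1)=\nu([0,1])$. Lemma \ref{L:recover} gives \eqref{E:moments}, so different measures give different laws. For a flow of mappings, two particles which start together stay together. Its pairs are then $0$-sticky, and by the next step it is $K^0$.

{\bf Step 2: Flows with sticky pairs.}
Let $K$ be a solution flow whose two-point motion is $\theta_0$-sticky. We show by induction that its $n$-point motion is a $\theta$-system for a consistent array of order $n$. This is clear for $n=1$.

Assume it for $n-1$, and let $(a_\pi)$ be given by Proposition \ref{P:binary}. The $n$-point motion is exchangeable. So Lemma \ref{L:recover} shows that $a_\pi$ depends only on the sizes of the two blocks, and this defines $\theta(k,l)$ for $k+l=n$.

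If $n\ge3$, apply \eqref{E:bc} to a function $f$ which does not depend on $x_n$. Then $u=\mathcal R^{n-1}f$. The split which isolates the particle $n$ contributes nothing, because $\bar u$ is Lipschitz near $0$. So $u$ satisfies the boundary condition of size $n-1$ with the coefficients $\theta(k+1,l)+\theta(k,l+1)$. By Lemma \ref{L:recover} at size $n-1$, these coefficients equal $\theta(k,l)$. The array is therefore consistent of order $n$.

Now \eqref{E:bc} says that $u=\mathcal R^nf$ for all $f\in\Hol_n$. The $n$-point motion thus has the transition function of the $\theta$-system, which completes the induction. Hence $K$ has the law of some $K^\nu$.

{\bf Step 3: The Wiener solution.}
Let $K$ be any solution flow and start two particles at $x$. We write $K(I)$ for $K_{0,t}(x,I)$. Since $d_p(y,z)=\sum_ip_i^{-1}\int_0^\infty|\ind_{I_{i,r}}(y)-\ind_{I_{i,r}}(z)|\,\dd r$, Lemma \ref{L:mart} gives
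\[
\sum_i\frac1{p_i}\int_0^\infty\E\big[K(I_{i,r})(1-K(I_{i,r}))\big]\dd r=(N-2)\big(\E[L_t]-\E[\ell_t]\big).
\]
The number $\E[L_t]$ is the same for all solutions. Subtract this identity from the one for $K^W=\E[K\mid W]$. We find that the left hand side of \eqref{E:L2} is equal to $(N-2)(\E[\ell_t]-\E[\ell^W_t])$, where $\ell^W$ refers to the two-point motion of $K^W$. In particular, $\E[\ell^W_t]\le\E[\ell_t]$. For $K=K^\nu$,
\[
\nu([0,1])\,\E[\ell_t]=\E[H(X_t,Y_t)]\le C\,\E\big[(|X_t|+|Y_t|)^\kappa\big]\le C(x,t).
\]
Letting the mass of $\nu$ tend to infinity, we get $\ell^W\equiv0$. This proves Theorem \ref{T:two}.

If a solution flow satisfies $\ell\equiv0$, then \eqref{E:L2} shows that it is $K^W$. Together with Step 2 and Lemma \ref{L:dichotomy}, this completes the proof of Theorem \ref{T:class}. \qed

\section{Appendix}

We use the following result of Le Jan and Raimond \cite[Theorem 2.1]{LR}. On a locally compact separable metric space, the formula $P^{(n)}_t=\E[K_{0,t}^{\otimes n}]$ is a bijection between the laws of stochastic flows of kernels and the consistent families of Feller semigroups. Here consistent means that any $m$ distinct coordinates of the $n$-point motion, in any order, follow the $m$-point motion. The lemma below is a routine consequence; similar arguments appear in \cite{LR,HR}.

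\begin{lem}\label{L:flows}
1) The $n$-point motions of a solution flow are systems, and they are Feller processes jointly with $W$.

2) Every consistent family of systems which are Feller jointly with $W$ is the family of $n$-point motions of a solution flow.
\end{lem}

\begin{proof}
1) Take $f=r_i-(p_i/p_j)r_j\in\mathcal D$, with $j\ne i$. By \eqref{E:flow}, $W^i_{s,t}$ is the limit in probability of $K_{s,t}f(x)-f(x)$ as $x\to\infty$ along $E_i$. Hence $(x,z)\mapsto K_{s,t}(x)\otimes\delta_{z+W_{s,t}}$ is a stochastic flow of kernels on $G\times\R^N$. This gives the joint Feller process $(X^1,\dots,X^n,W)$.

For $f$ bounded and Lipschitz, the real and imaginary parts of $u=\mathcal R^1f$ are in $\mathcal D$. It\^o's formula applied to $M_tK_{0,t}u(x)$ gives
\[
\E\int_0^\infty M_tK_{0,t}f(x)\,\dd t=u(x).
\]
One checks this first for $\xi=0$, which shows that the vertex is not charged, and then for all $\xi$. So each $(X^k,W)$ has the transition function of \eqref{E:isde} in the common filtration, and $X$ is a system.

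2) Apply the theorem above on $G\times\R^N$ to the motions $(X^k,z_k+W)_{k\le n}$. All particles have the same increments in the second coordinate, and the law of the first coordinates does not depend on the $z_k$. A second moment computation shows that the flow has the form $K_{s,t}(x)\otimes\delta_{z+W_{s,t}}$.

Let $\Delta$ be the difference of the two sides of \eqref{E:flow}. Approximating the integrals by Riemann sums, we get $\E[\Delta^2]=\E[\Delta^1\Delta^2]$. Here $\Delta^k$ is the same difference with $K_{s,u}g(x)$ replaced by $g(X^k_u)$, for the two-point motion started from $(x,x)$ at time $s$. By It\^o's formula $\Delta^k=0$, and therefore $\Delta=0$.
\end{proof}

\end{document}
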